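\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathbb P}
\newcommand{\cP}{{\cal P}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Pic}{\mathrm{Pic}\,S}
\newcommand{\tr}{{}^t\!}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pr}{\noindent\underline{\bf Proof :} }
\newcommand{\prof}[1]{\noindent\underline{\bf Proof of #1 :} }
\newcommand{\rek}{\noindent\underline{\bf Remark :} }
\newcommand{\fin}{\qed\medskip}

\begin{document}

\title{The cubic form of the 27 lines : $E_6$ by Gaussian elimination}
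\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

This article gives a short proof that the group scheme preserving the cubic form of
the 27 lines is the simply connected Chevalley group of type $E_6$ over $\Z$, and that
its closed orbit is the singular locus of the cubic. The point is that this group
inherits the Bruhat decomposition of $GL_{27}$, because every line lies in the same
number of tritangent planes. All characteristics are treated at once.

\medskip
\noindent{\it AMS mathematical classification\/}: 14L35, 14L15, 20G41.

\begin{center}{\bf Introduction}\end{center}

The 45 tritangent planes of a smooth cubic surface, taken with suitable signs, define a
cubic form $\alpha$ in 27 variables. In his study of projective spaces over composition
algebras, P.E. Chaput proves that the stabilizer $G$ of $\alpha$ is the simply connected
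Chevalley group scheme of type $E_6$, and that its closed orbit, the octonionic plane, is
the singular locus of $\{\alpha=0\}$ \cite[theorem 5.1]{chaput}. I give here an
elementary proof of this result, stated below as theorem \ref{e6}.

The form and its group go back to Dickson \cite{dickson}. Over an arbitrary field they
were studied by Aschbacher \cite{aschbacher}, and with octonions in \cite{wilson,bsw}.
The statement over $\Z$ is stronger, since it includes the smoothness of $G$. Chaput
determines the geometric fibres with an explicit matrix model of $\alpha$, the theorems
of Ramanan and Ramanathan on the equations of flag varieties, and Demazure's theorem on
their automorphisms. He then deduces smoothness from Lurie's computation of the Lie
algebra \cite{lurie}. Other treatments over rings \cite{vl,gpr} also proceed in two
steps: they rely on the result over algebraically closed fields, and then pass to the
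scheme.

The proof below has one step. Order the 27 variables by a generic height, for which all
the monomials of $\alpha$ have height zero. Triangular matrices can only move heights in
one direction. Comparing heights in the equation $\alpha\circ g=\alpha$ then shows that
$G$ is covered by translates of an open set $\A^{36}\times\mathbb G_m^6\times\A^{36}$.
Smoothness, connectedness and the root datum are read off from this covering. No previous
knowledge of $G$ over a field or of its Lie algebra is needed. Besides textbook facts on
linear algebraic groups, I use the classical combinatorics of the 27 lines, the Bruhat
decomposition of $GL_n$, and the fact that a split reductive group is determined by its
root datum.

Several ingredients are known. The action of $SL_2$ on a double-six is visible in
Dickson's expression of the form, and the sign condition is Faulkner's \cite{faulkner}.
Lemma \ref{gauss} is an instance of \cite[proposition 2.1.8]{cgp}. The inductions in
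lemma \ref{unipotent} and subsection \ref{orbit} are usual ones for Chevalley groups
(compare \cite{matsumoto}). The step which I have not found in the literature is lemma
\ref{bruhat}, together with its use to determine $G$. Its averaging of weights is
familiar from the theory of instability \cite{kempf}.

\medskip
The first section fixes notation and states the theorem. The second one constructs the
torus and the root groups, the third one gives the covering, and the fourth one
concludes. The last section is independent: it records a direct proof of the other
theorem of \cite{chaput}, which concerns the associative composition algebras.

\tableofcontents

\section{Background on the 27 lines}

\subsection{Lines, planes and roots}

Let $S$ be a smooth complex cubic surface, $H$ its hyperplane class and $\cP$ the set of
its 27 lines. Let $\cL$ be the set of its 45 tritangent planes, each seen as a triple of
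lines. The following facts are classical; see \cite[chapter IV, in particular theorem
23.9]{manin} and \cite[section 9.1]{dolgachev}.

\begin{itemize}
\item The lattice $\Pic$ is unimodular of rank 7 and is generated by the lines. One has
$H^2=3$, and $p^2=-1$, $p\cdot H=1$ for $p\in\cP$. Two distinct lines are skew
($p\cdot q=0$) or meet ($p\cdot q=1$). In the second case they lie in a unique plane.
\item Every line lies in five planes. The three lines of a plane have sum $H$, so any
other line meets exactly one of them.
\item The set $\Phi=\{\delta\in H^\perp:\delta^2=-2\}$ is a root system of type $E_6$
and generates $H^\perp$. Its Weyl group $W$, generated by the reflections
$s_\delta(x)=x+(x\cdot\delta)\delta$, is transitive on $\cP$. It is the group of all
permutations of $\cP$ preserving $\cL$.
\item Each root $\delta$ defines a double-six. The lines can be labelled $a_i$, $b_i$,
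$c_{ij}=c_{ji}$, with $1\le i,j\le6$ and $i\ne j$, in such a way that
$$a_i\cdot\delta=1,\qquad b_i=a_i+\delta,\qquad c_{ij}\cdot\delta=0.$$
The planes are the $\{a_i,b_j,c_{ij}\}$ and the $\{c_{ij},c_{kl},c_{mn}\}$, with
distinct indices.
\end{itemize}

Since $(p-q)^2=-2-2\,p\cdot q$, the difference $p-q$ is a root exactly when $p$ and $q$
are skew. The pairs $(p,q)$ with $p-q=\delta$ are the six pairs $(b_i,a_i)$.

Set $\Lambda=\Pic/\Z H$. This group is free of rank 6, and $H^\perp$ embeds in it. In
particular, the 27 lines have distinct classes in $\Lambda$.

\subsection{The group and the theorem}

A 3-grid is a $3\times3$ array of distinct lines whose rows $l_1,l_2,l_3$ and columns
$m_1,m_2,m_3$ are planes. Let $\theta:\cL\to\{\pm1\}$ be any function such that
\begin{equation}
\theta(l_1)\theta(l_2)\theta(l_3)=-\theta(m_1)\theta(m_2)\theta(m_3)
\label{grid}
\end{equation}
for all 3-grids. Such functions exist by \cite[theorem 5]{faulkner}. Let $V=\Z^\cP$,
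with basis $(e_p)$ and coordinates $(x_p)$, and set
$$\alpha=\sum_{l=\{p,q,r\}\in\cL}\theta(l)\,x_px_qx_r.$$
For a commutative ring $R$, let $G(R)$ be the group of all $g\in GL(V\otimes R)$ such
that $\alpha\circ g=\alpha$ as polynomials. This defines a closed subgroup scheme $G$ of
$GL(V)$.

\begin{theo}\label{e6}
The group scheme $G$ is the simply connected Chevalley group of type $E_6$ over $\Z$,
and its image in $PGL(V)$ is the adjoint group. For every algebraically closed field
$k$, the group $G(k)$ has a unique closed orbit in $\p(V\otimes k)$, namely the singular
locus of the hypersurface $\{\alpha=0\}$.
\end{theo}

\section{The torus and the root groups}

Let $D\subset GL(V)$ be the diagonal torus and $T=G\cap D$.

\begin{lemm}\label{torus}
$T$ is a split torus with character group $\Lambda$. It acts on $e_p$ by the class of
$p$.
\end{lemm}
\pr The equations of $T$ are $t_pt_qt_r=1$ for $\{p,q,r\}\in\cL$. So $T$ is
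diagonalizable, and its character group $\Lambda'$ has the lines as generators and the
planes as relations. It surjects onto $\Lambda\simeq\Z^6$, so it suffices to generate it
by six elements. Choose a double-six. In $\Lambda'$ we have
$a_i+b_j=-c_{ij}=a_j+b_i$, so $d=b_i-a_i$ does not depend on $i$, and
$c_{ij}=-a_i-a_j-d$. The plane $\{c_{12},c_{34},c_{56}\}$ gives
$a_1+\cdots+a_6+3d=0$. Thus $a_1,\ldots,a_5,d$ generate $\Lambda'$.
\fin

\begin{lemm}\label{sl2}
Let $\delta$ be a root. There are signs $\varepsilon_i$ such that, with $y_i=x_{a_i}$
and $z_i=\varepsilon_ix_{b_i}$,
\begin{equation}
\alpha=\sum_{i<j}\pm(y_iz_j-y_jz_i)\,x_{c_{ij}}+(\mbox{a cubic in the }x_{c_{ij}}).
\label{dickson}
\end{equation}
\end{lemm}
\pr Put $\theta_{ij}=\theta(\{a_i,b_j,c_{ij}\})$ and
$\varepsilon_{ij}=\varepsilon_{ji}=-\theta_{ij}\theta_{ji}$. For distinct $i,j,k$,
condition (\ref{grid}) for the grid
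$$\begin{array}{ccc}c_{ij}&b_j&a_i\\a_j&c_{jk}&b_k\\b_i&a_k&c_{ik}\end{array}$$
says that $\varepsilon_{ij}\varepsilon_{jk}\varepsilon_{ki}=1$. Hence
$\varepsilon_{ij}=\varepsilon_i\varepsilon_j$, where $\varepsilon_1=1$ and
$\varepsilon_i=\varepsilon_{1i}$ for $i>1$. It follows that
$\theta_{ij}x_{a_i}x_{b_j}+\theta_{ji}x_{a_j}x_{b_i}
=\theta_{ij}\varepsilon_j(y_iz_j-y_jz_i)$.
\fin

Let $SL_2$ act simultaneously on the six columns $\binom{z_i}{y_i}$, and trivially on
the $x_{c_{ij}}$. By (\ref{dickson}), this is a homomorphism $\varphi_\delta:SL_2\to G$.
Denote the elementary matrices by $E_{p,q}$. Then:
\begin{itemize}
\item $u_\delta(\lambda):=\varphi_\delta\mat1\lambda01=1+\lambda X_\delta$, where
$X_\delta=\sum_i\varepsilon_iE_{b_i,a_i}$. Using the same numbering for $\delta$ and
$-\delta$, we also have $\varphi_\delta\mat10\lambda1=u_{-\delta}(\lambda)$.
\item $\varphi_\delta\mat t00{t^{-1}}$ multiplies $e_p$ by $t^{-p\cdot\delta}$.
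\item $\varphi_\delta\mat01{-1}0$ is a signed permutation matrix inducing $s_\delta$ on
$\cP$.
\end{itemize}
The matrices of the last kind generate a subgroup $N\subset G(\Z)$, which maps onto $W$.

\section{Gaussian elimination}

Choose an additive map $h:\Pic\to\R$ with kernel $\Z H$, called the height. The lines
have distinct heights, so $h$ orders the basis of $V$. Let $U^+$ (resp. $U^-$) be the
group of matrices $u$ with $u_{pp}=1$, and $u_{pq}=0$ whenever $h(p)<h(q)$ (resp.
$h(p)>h(q)$). Multiplication identifies $U^-\times D\times U^+$ with an open subscheme
$\Omega$ of $GL(V)$, the big cell.

\begin{prop}\label{cover}
Multiplication gives an isomorphism of $\Z$-schemes
$$\prod_{h(\delta)<0}u_\delta(\A^1)\ \times\ T\ \times\ \prod_{h(\delta)>0}u_\delta(\A^1)
\ \longrightarrow\ G\cap\Omega,$$
where the roots in each product are ordered by increasing $|h(\delta)|$. The open sets
$n(G\cap\Omega)$, for $n\in N$, cover $G$.
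\end{prop}

Give the monomial $x_px_qx_r$ the height $h(p)+h(q)+h(r)$. All the monomials of $\alpha$
have height zero. For $u\in U^+$, the form $x_p\circ u=\sum_qu_{pq}x_q$ is $x_p$ plus
variables of smaller height, and symmetrically for $U^-$. Therefore, over any ring,
\begin{equation}
\begin{array}{ll}
\alpha\circ u=\alpha+(\mbox{terms of negative height})&\mbox{for }u\in U^+,\\
\alpha\circ v=\alpha+(\mbox{terms of positive height})&\mbox{for }v\in U^-.
\end{array}
\label{height}
\end{equation}
The proposition will follow from three comparisons of heights.

\begin{lemm}\label{gauss}
Let $R$ be a ring, $v\in U^-(R)$, $t\in D(R)$ and $u\in U^+(R)$. If $vtu\in G(R)$, then
$v$, $t$ and $u$ belong to $G(R)$.
\end{lemm}
\pr We have $\alpha\circ v\circ t=\alpha\circ u^{-1}$. By (\ref{height}), the left side
is $\alpha\circ t$ plus terms of positive height, and the right side is $\alpha$ plus
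terms of negative height. So both sides are equal to $\alpha\circ t=\alpha$.
\fin

\begin{lemm}\label{bruhat}
Let $k$ be a field, $u,u'\in U^+(k)$, and let $m$ be an invertible monomial matrix, with
$me_p\in k^*e_{w(p)}$. If $umu'\in G(k)$, then $w\in W$.
\end{lemm}
\pr We have $(\alpha\circ u)\circ m=\alpha\circ u'^{-1}$. Let $l=\{p,q,r\}$ be a plane.
By (\ref{height}), the monomial $x_px_qx_r$ occurs on the right side. Hence
$x_{w(p)}x_{w(q)}x_{w(r)}$ occurs in $\alpha\circ u$, and its height, which I denote
$h(wl)$, is at most zero. But each line lies in five planes, so
$$\sum_{l\in\cL}h(wl)=5\sum_{p\in\cP}h(p)=\sum_{l\in\cL}h(l)=0.$$
Thus $h(wl)=0$ for all $l$. The only monomials of height zero in $\alpha\circ u$ are
those of $\alpha$. So $w$ maps planes to planes, that is, $w\in W$.
\fin

\begin{lemm}\label{unipotent}
Let $R$ be a ring and let $\delta_1,\ldots,\delta_{36}$ be the roots of positive height,
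in increasing order. Every $u\in G(R)\cap U^+(R)$ can be written uniquely as
$u_{\delta_1}(\lambda_1)\cdots u_{\delta_{36}}(\lambda_{36})$ with $\lambda_i\in R$.
\end{lemm}
\pr Assume $u\ne1$. Write $u=1+\sum_\gamma Y_\gamma$, where
$Y_\gamma=\sum_{p-q=\gamma}u_{pq}E_{p,q}$ and $\gamma$ runs over the differences of
lines of positive height. Take $\gamma$ of least height such that $Y_\gamma\ne0$. The
part of height $-h(\gamma)$ of the equation $\alpha\circ u=\alpha$ is
\begin{equation}
\sum_{p-q=\gamma}u_{pq}\,x_q\,\frac{\partial\alpha}{\partial x_p}=0.
\label{leading}
\end{equation}

Suppose that $\gamma$ is not a root, and let $p-q=\gamma$. Then $p$ meets $q$. Choose a
plane $\{p,r,s\}$ not containing $q$. Among $q,r,s$, only $r$ and $s$ meet, so the
coefficient of $x_qx_rx_s$ in (\ref{leading}) is $\pm u_{pq}$. This gives $Y_\gamma=0$,
a contradiction.

So $\gamma$ is a root. In its double-six, write $u_{b_i,a_i}=\varepsilon_i\mu_i$. By
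(\ref{dickson}), equation (\ref{leading}) reads
$\sum_{i<j}\pm(\mu_j-\mu_i)y_iy_jx_{c_{ij}}=0$. Hence the $\mu_i$ have a common value
$\mu$, and $Y_\gamma=\mu X_\gamma$. Now $u_\gamma(-\mu)u$ lies in $G(R)\cap U^+(R)$ and
has no component of height $\le h(\gamma)$ off the diagonal. Repeating this step gives
the factorization. It is unique, because the component $Y_{\delta_i}$ of
$u_{\delta_i}(\lambda_i)\cdots u_{\delta_{36}}(\lambda_{36})$ is
$\lambda_iX_{\delta_i}$, so that the $\lambda_i$ are determined one after the other.
\fin

\prof{proposition \ref{cover}} By lemma \ref{gauss}, and by lemma \ref{unipotent}
applied to $h$ and $-h$, the map is bijective on $R$-points for every ring $R$. So it is
an isomorphism.

For the covering, let $k$ be algebraically closed and $g\in G(k)$. The Bruhat
decomposition of $GL(V\otimes k)$ \cite[28.4]{humphreys} gives $g=umu'$, with
$u,u'\in U^+(k)$, $m$ monomial and $m^{-1}um\in U^-(k)$. By lemma \ref{bruhat}, some
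$n\in N$ induces the same permutation as $m$. Then
$$n^{-1}g=(n^{-1}m)(m^{-1}um)\,u'\in D(k)U^-(k)U^+(k)=\Omega(k).$$
Thus every geometric point of $G$ lies in some $n(G\cap\Omega)$.
\fin

\section{Proof of theorem \ref{e6}}

\subsection{The group and its projectivisation}

By proposition \ref{cover} and lemma \ref{torus}, the affine scheme $G$ is covered by
copies of $\A^{72}\times\mathbb G_m^6$. So it is smooth over $\Z$.

Let $k$ be algebraically closed. By the same proposition, $G(k)$ is generated by the
connected groups $T(k)$ and $\varphi_\delta(SL_2(k))$, so it is connected. The module
$V\otimes k$ is irreducible, since its weights are distinct and $N$ permutes them
transitively. The vectors fixed by the unipotent radical form a non-zero submodule, so
this radical is trivial and $G_k$ is reductive.

The chart $G\cap\Omega$ shows that
$\mathrm{Lie}\,G=\mathrm{Lie}\,T\oplus\bigoplus_{\delta\in\Phi}\Z X_\delta$, and $T$
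acts on $X_\delta$ by the non-trivial character $\delta$. So $T$ is a split maximal
torus and $\Phi$ is the set of roots. The homomorphism $\varphi_\delta$ shows that the
coroot of $\delta$ is $x\mapsto-x\cdot\delta$. Since $\Pic$ is unimodular, the
intersection form identifies $\mathrm{Hom}(\Lambda,\Z)$ with $H^\perp$, which is
generated by $\Phi$. Hence the coroots generate the cocharacter lattice, and the root
datum is the simply connected one of type $E_6$. Split reductive group schemes over $\Z$
with isomorphic root data are isomorphic \cite[expos\'e XXIII]{sga}, so $G$ is the
simply connected Chevalley group.

A point of the scheme-theoretic centre of $G$ commutes with $T$, so it is diagonal. It
also commutes with $N$, so it is scalar. The centre is therefore the kernel $\mu_3$ of
$G\to PGL(V)$, and the image of this map is the adjoint group. This image is the whole
stabilizer of the line $\Z\alpha$, since a unit acquires a cube root after a finite
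faithfully flat extension.

\subsection{The closed orbit}\label{orbit}

Let $k$ be algebraically closed and let $X\subset\p(V\otimes k)$ be defined by $\alpha$
and its partial derivatives. It is closed and $G$-stable, and it contains the points
$[e_p]$. Let $[v]\in X$, and normalize $v$ so that $v_p=1$ for some $p$.

Let $q$ be skew to $p$, and number the double-six of $\delta=q-p$ so that $p=a_1$ and
$q=b_1$. Then $u_\delta(\lambda)$ adds $\pm\lambda$ to $v_q$. The only other coordinates
it changes are the $v_{b_j}$ with $j\ne1$, and these lines $b_j$ meet $p$. Applying one
such element for each $q$, we may assume that $v_q=0$ for all $q$ skew to $p$.

Now let $q$ meet $p$, and let $\{p,q,r\}$ be their plane. Each other plane through $r$
consists of $r$ and two lines skew to $p$. Therefore
$0=\frac{\partial\alpha}{\partial x_r}(v)=\pm v_q$, and $v=e_p$. Since $N$ is transitive
on the points $[e_p]$, the set $X(k)$ is a single orbit. By Borel's fixed point theorem,
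any closed orbit contains a $T$-fixed point, that is, some $[e_p]$. So $X(k)$ is the
only closed orbit.
\fin

\rek The equality also holds scheme-theoretically. The elimination above involves no
division, so it applies to the universal point of the chart $X\cap\{x_p\ne0\}$. It gives
a section over this chart of the orbit map $g\mapsto g[e_p]$. Since $G_k$ is reduced, so
is $X$.

\section{Rank one matrices in the associative case}

For the other projective spaces, the description of the closed orbit is
\cite[theorem 3.1]{chaput}. It reduces to ordinary linear algebra, and I include the
argument with no claim of novelty.

Let $k$ be a field and let $\cA$ be the split composition algebra $k$, $k\times k$ or
$M_2(k)$, of dimension $a$. Let $J=H_n(\cA)$ be the space of hermitian matrices with
scalar diagonal. Write $*$ for the conjugate transpose, and set
$$R(A)B=ABA,\qquad
\scal{A,B}=\sum_iA_{ii}B_{ii}+\sum_{i<j}
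(A_{ij}\overline{B_{ij}}+B_{ij}\overline{A_{ij}}).$$
Let $L_A$ be the multiplication by $A$ on $\cA^n$, and let $Str(J)$ be the group of all
$g\in GL(J)$ such that $R(gA)=g\,R(A)\,\tr g$ for all $A$. This definition requires
$\scal{\cdot,\cdot}$ to be non-degenerate, so condition (2) below is omitted when $a=1$
in characteristic two. That condition is read over $\overline k$.

To $A$ we attach an ordinary matrix $M$. If $a=1$, take $M=A$. If $a=2$, write
$A=(M,\tr M)$. If $a=4$, view $A$ as a matrix of size $2n$ and take $M=AI$, where $I$ is
block diagonal with blocks $\mat0{-1}10$. Put $I=1$ in the first two cases. This
identifies $J$ with the symmetric, arbitrary or alternating matrices, and $R(A)$ with
$M'\mapsto MI^{-1}M'I^{-1}M$.

\begin{theo}
For $0\ne A\in J$, the following conditions are equivalent:
\begin{enumerate}
\item $R(A)B=\scal{A,B}A$ for all $B\in J$.
\item $[A]$ lies in the closed orbit of $Str(J)$ in $\p J$.
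\item $M$ has rank $1,1,2$ for $a=1,2,4$ respectively.
\item $[A]=[zz^*]$ for some $z\in\cA^n$.
\item $L_A$ has rank $a$.
\end{enumerate}
They hold if and only if $R(A)$ has rank one. In particular, they are invariant under
isomorphisms of Jordan algebras.
\end{theo}
\pr Let $r$ be the rank of $M$. In the three cases, $L_A$ has rank $r$, $2r$, $2r$, and
the matrix attached to $zz^*$ is $x\,\tr x$, $x\,\tr y$, $y\,\tr x-x\,\tr y$, where the
column vectors $x,y$ are the components of $z$. So (3), (4) and (5) are equivalent.

Expanding gives $z^*Bz=\scal{zz^*,B}$, so (4) implies (1) by associativity. Next, write
$M=YM_0\,\tr Y'$, where $M_0$ is invertible of size $r$, the matrices $Y,Y'$ have
independent columns, and $Y'=Y$ if $a\ne2$. The map $M'\mapsto\tr Y'I^{-1}M'I^{-1}Y$ is
onto the matrices of size $r$ with the given symmetry. Hence $R(A)$ has rank
$r(r+1)/2$, $r^2$, $r(r-1)/2$ respectively. This rank is one exactly when (3) holds, and
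(1) forces it to be at most one. So (1) implies (3).

Finally, let $k=\overline k$. The group $Str(J)$ preserves the rank of $R(A)$, hence the
closed set $Z\subset\p J$ defined by (1). For $P\in GL_n(\cA)$, the transpose of
$A\mapsto PAP^*$ is $B\mapsto P^*BP$, as one checks on the spanning elements $zz^*$. So
these maps belong to $Str(J)$. They act on $M$ by arbitrary congruences if $a\ne2$, and
by arbitrary equivalences if $a=2$. They therefore bring $M$ to a block diagonal form
whose non-zero blocks are all $(1)$, or all $\mat0{-1}10$. Thus $Z$ is a single orbit.
Scaling all blocks but the first to zero shows that $Z$ lies in the closure of every
orbit, so it is the only closed one.
\fin

\end{document}
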